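# The Approximation Threshold of Quasi-stable Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coloring of a graph is *$q$-stable* if nodes of the same color have, up to an error $q$, the same number of neighbors in each color. Kayali and Suciu proposed these colorings for graph compression and showed that minimizing the number of colors is NP-hard. We determine how well they can be approximated. Fix $k\ge2$ and $q\ge1$, and suppose that an $n$-node graph has a $q$-stable coloring with $k$ colors. We show that a $k^2q$-stable coloring with at most $k$ colors can be found in polynomial time. For every smaller error $Q\ge q$, we prove that it is NP-hard to find a $Q$-stable coloring with fewer than $cn/Q$ colors, even in simple graphs, where $c>0$ is an absolute constant. This is optimal up to the value of $c$, since any partition into sets of size $Q$ is $Q$-stable. For $\varepsilon$-relative colorings, the corresponding threshold is $k\varepsilon$.

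## 1 Introduction

*Color refinement* partitions the nodes of a graph until any two nodes of the same color have equally many neighbors in each color. The result, the *stable coloring*, is computable in almost linear time [15]. It can be used to shrink problems such as linear programs without changing their value [9].

Few graphs have a small stable coloring. Kayali and Suciu [12] therefore let the neighbor counts differ by at most $q$, and used these *$q$-stable colorings* to approximate linear programs, flows and centrality. The same notion appears in network analysis as the $\epsilon$-equitable partition [11]. Several refinement procedures compute such partitions or close variants [4, 12, 17].

The relaxation has a computational price. Kayali and Suciu [12, Sec. 5.1] proved that finding an optimal $q$-stable coloring is NP-hard, by a reduction from covering points with squares. Exact optimization is also NP-hard for a norm-based measure of the error [16], and for approximate quotients of Markov chains [13].

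These results do not say whether a *nearly* optimal coloring can be found. Indeed, the covering problem used in [12] has an approximation scheme [10]. An application would gladly accept a few more colors, or a somewhat larger error, or both. To our knowledge, neither a nontrivial approximation guarantee nor hardness of approximation was known for $q$-stable colorings.

We answer the question in both parameters at once. If a graph has a $q$-stable coloring with $k$ colors, then error $k^2q$ can be achieved efficiently with no extra colors. At error $k^2q-1$, unless P = NP, no efficient algorithm beats an arbitrary partition into small sets by more than a constant factor.

The contributions are:

- The exact threshold $k^2q$, with the optimal approximation ratios for the number of colors and for the error; Sec. 3.
- A deterministic reduction that proves hardness below the threshold; Sec. 4.
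- An algorithm that attains the threshold; Sec. 5.
- The threshold for relative colorings, and hardness for maximal colorings; Sec. 6.

## 2 Background on Quasi-stable Coloring

Let $G=(V,w)$ be a directed graph with $n$ nodes and rational weights. We write $w(U,U')$ for the total weight from $U$ to $U'$. A *coloring* is a partition of $V$, whose parts are called *colors*. Each pair of colors $C,D$, possibly equal, defines two *degree functions* on $C$, namely $x\mapsto w(x,D)$ and $x\mapsto w(D,x)$.

**Definition 1** ([12]). A coloring is *$q$-stable* if every degree function $f$ has *spread* $\max f-\min f\le q$. For non-negative weights, it is *$\varepsilon$-relative* if every degree function satisfies $\max f\le e^\varepsilon\min f$.

We denote by $\kappa_q(G)$ the least number of colors in a $q$-stable coloring. A *simple* graph is undirected and unweighted, without loops. Its degree functions are $\deg(x,D)=|N(x)\cap D|$, where $N(x)$ is the set of neighbors of $x$. Splitting the nodes arbitrarily into sets of size at most $Q$ shows that, for every simple graph and integer $Q\ge1$,

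$$\kappa_Q(G)\le\lceil n/Q\rceil. \tag{1}$$

## 3 The Threshold

**Theorem 2.** *Let $c=2^{-21}$. Fix integers $k\ge2$ and $Q\ge q\ge1$.*

1. *If $Q\ge k^2q$, then a polynomial-time algorithm finds a $Q$-stable coloring with at most $k$ colors in every weighted, directed graph with $\kappa_q(G)\le k$.*
2. *If $Q<k^2q$, then it is NP-hard to distinguish simple graphs with $\kappa_q(G)\le k$ from simple graphs with $\kappa_Q(G)\ge cn/Q$.*

We prove part 2 in Sec. 4 and part 1 in Sec. 5. By (1), only the constant $c$ can be improved in part 2.

To see where $k^2q$ comes from, consider the total degrees in a graph with a $q$-stable $k$-coloring. Within one color they vary by at most $kq$. If these $k$ ranges are laid end to end, the degrees vary by $k^2q$, yet every split by degree may break a color.

**Corollary 3.** *On simple graphs, assuming P ≠ NP:*

1. *For each fixed $q\ge1$, the best polynomial-time approximation ratio for $\kappa_q$ is $\Theta(n/q)$. The lower bound holds even for coloring graphs with $\kappa_q\le2$.*
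2. *For each fixed $k\ge2$, the least error of a coloring with at most $k$ colors can be approximated within the factor $k^2$, and within no smaller factor.*

*Proof.* (1) Use inequality (1), and Theorem 2 with $k=2$ and $Q=q$.

(2) Run the algorithm of Sec. 5, with $\delta=0$, for $q=0,1,\dots,n$, and return the first coloring found. A smaller factor would give error at most $k^2-1$ whenever $\kappa_1(G)\le k$, contradicting Theorem 2. ∎

## 4 Complexity

We reduce from Restricted Exact Cover by 3-Sets, which is NP-complete [8]. The input is a family $\mathcal S$ of $m$ three-element subsets of $[m]=\{1,\dots,m\}$, where $3\mid m$ and each element lies in exactly three sets. The question is whether some subfamily, called an *exact cover*, partitions $[m]$.

Throughout this section, $k\ge2$ and $q\ge1$ are fixed integers and $\lambda=k^2q$.

**Theorem 4.** *From $\mathcal S$ one can compute in polynomial time an integer $d\ge m$ and a simple graph $G$, with $n=16kd$ nodes and maximum degree at most $kd+2\lambda$, such that:*

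1. *If $\mathcal S$ has an exact cover, then $G$ has a coloring $P_1,\dots,P_k$ with*
$$d+(i+j-1)q\le\deg(x,P_j)\le d+(i+j)q\qquad\text{for all } i,j \text{ and } x\in P_i .$$
2. *Otherwise, $\kappa_{\lambda-1}(G)\ge2^{-19}n/\lambda$.*

This implies part 2 of Theorem 2. Among the pairs $(k',q')$ with $2\le k'\le k$, $1\le q'\le q$ and $k'^2q'>Q$, choose one that minimizes $\lambda'=k'^2q'$. Either $\lambda'=4$, or one parameter can be decreased by one, which divides $\lambda'$ by at most $9/4$ and leaves at most $Q$. In both cases $\lambda'\le4Q$. Apply Theorem 4 to $(k',q')$. Yes-instances give $\kappa_q(G)\le k$, and no-instances give $\kappa_Q(G)\ge\kappa_{\lambda'-1}(G)\ge2^{-21}n/Q$.

The construction has three stages. We first write counting equations that have only trivial solutions when there is no exact cover. We then combine them into tests that have large errors. Finally, we build a graph in which these errors force linearly many colors.

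**Discussion.** Magnifying violated equations by signed sums is an idea from the discrepancy lower bounds of Charikar, Newman and Nikolov [6]. We analyze the sums with the fourth moment method [3]. Forcing large minimal solutions with few 0/1 equations is in the spirit of indecomposable hypergraphs [2]. The last stage uses the half graph, a standard obstacle to regular partitions [14]. For a different notion of approximately equal degrees, Garbe and Hladký [7] construct graphs that need very many parts.

### 4.1 Cells

Every node $x$ will have a *shade* $s(x)\in\mathbb Q^k$, which records its intended color, and a *level* $\ell(x)\in\{0,\dots,k\}$. These are bookkeeping devices and are not part of the output. "Shade $i$" means the unit vector $\mathbf e_i$, and a node of shade $i$ has level $i$ unless stated otherwise. For a set $U$ we put $s(U)=\sum_{x\in U}s(x)$, with coordinates $s_j(U)$.

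Let $M=2^\beta$, where $\beta$ is chosen in Sec. 4.2. A *cell* consists of the following disjoint *blocks*:

- For $i\in[k]$ and $t\in[m+\beta]$, two blocks $B_{i,t},B'_{i,t}$, each with $2^{\max(0,t-m)}$ nodes of shade $i$.
- For $i\in[k-1]$ and $S\in\mathcal S$, a block with a single *set node* $z_{i,S}$, of shade $\frac13\mathbf e_i+\frac23\mathbf e_{i+1}$ and level $i$.
- A block $\{u,v\}$, where $u$ has shade $1$ and level $0$, and $v$ has shade $k$ and level $k$.

Let $(L,R)$ be a pair of disjoint unions of blocks. Its *value* at a set $T$ is $|T\cap L|-|T\cap R|$, and $T$ *satisfies* the pair if the value is zero. The *equations* of a cell are these pairs:

- **(E1)** $(B_{i,t},\,B'_{i,t})$ for all $i,t$.
- **(E2)** $(B_{i,t},\,B_{i,t+1})$ for $t<m$, and $(B_{i,t}\cup B'_{i,t},\,B_{i,t+1})$ for $m\le t<m+\beta$.
- **(E3)** $(\{z_{i,S}: t\in S\},\;B_{i,t}\cup B_{i+1,t}\cup B'_{i+1,t})$ for $i<k$ and $t\in[m]$.
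- **(E4)** $(\{u,v\},\,B_{1,1}\cup B_{k,1})$.

Every equation has $s(L)=s(R)$.

**Lemma 5.** *If $\mathcal S$ has no exact cover, then a subset of a cell that satisfies all equations is empty or is the whole cell.*

*Proof.* Let $T$ be such a subset and put $b_i=|T\cap B_{i,1}|\in\{0,1\}$. By (E1) and (E2), $T$ contains all blocks $B_{i,t},B'_{i,t}$ if $b_i=1$, and avoids them all if $b_i=0$. By (E3), the family $\{S:z_{i,S}\in T\}$ covers every element exactly $b_i+2b_{i+1}$ times. If $b_i\ne b_{i+1}$, then this family or its complement is an exact cover. Hence all $b_i$ are equal. Now (E3) and (E4) put all remaining nodes in $T$ if $b_1=1$, and none if $b_1=0$. ∎

An equation involves at most six blocks, and a block occurs in at most six equations. Thus each equation shares a block with at most 30 others. We divide the equations greedily into 31 *layers*, so that equations in one layer share no block.

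### 4.2 Tests

Define the constants
$$r_0=558\lambda^2,\qquad r=4r_0\cdot4^{r_0}.$$
Let $X$ be the disjoint union of $r$ cells $Y_1,\dots,Y_r$, and let $\nu=O(m+\beta)$ be their total number of equations.

Let $\Omega$ be a multiset of sign vectors, indexed by these equations, such that the coordinates of a random member are uniform and 4-wise independent. The standard construction (see [1]) evaluates all polynomials of degree at most 3 over a field of characteristic 2, with between $\nu$ and $2\nu$ elements, and keeps one bit of each value. It gives $\nu^4\le|\Omega|\le(2\nu)^4$.

We form 32 lists of pairs $(L,R)$, called *tests*.

- List $0$ has one test for each $\sigma\in\{\pm1\}^r$ with sum zero. Here $L$ is the union of the cells with $\sigma_a=1$, and $R$ is the union of the other cells.
- List $\alpha\in[31]$ has one test for each $\sigma\in\Omega$. Take the equations of layer $\alpha$ in all cells, and swap the two sides of those with sign $-1$. Then $L$ is the union of the left sides and $R$ is the union of the right sides.

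In every test, $L$ and $R$ are disjoint unions of blocks with $s(L)=s(R)$.

Put $H_0=48|\Omega|\binom r{r/2}$, so that $48\lambda m\le H_0=O((m+\beta)^4)$. Choose the least $\beta$ with $M=2^\beta\ge H_0$. Then $M$ is polynomial in $m$. Let $H$ be a multiple of $H_0$ in $[rM,2rM]$, and repeat the entries of each list equally often, so that every list has length $H$.

For each $i$, the blocks $B_{i,t},B'_{i,t}$ of a cell have $4M+2m-4$ nodes in total. The other blocks add at most $m+1$ to each coordinate of the shade. Therefore
$$|X|\ge2kH,\qquad s_j(X)\le7H\quad\text{for all } j. \tag{2}$$

A test *fails* for a partition of $X$ if its value at some part is at least $3\lambda$ in absolute value.

**Lemma 6.** *Assume that $\mathcal S$ has no exact cover. If $X$ is partitioned into at most $|X|/(6\lambda)$ parts, none of which contains a whole cell, then at least $H/12$ tests fail.*

The proof is in the Appendix.

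### 4.3 The Graph

Let $J=kH/48$, and note that $J\ge\lambda$. We first build a graph $G_0$ on $V_0=X\cup W\cup W^*\cup A^+\cup A^-$.

- In each cell, join $v$ to $kq$ nodes of $B_{j,m+\beta}$, for every $j\in[k]$. These are $\lambda$ edges per cell.
- For each of the $32H$ tests $(L,R)$ and each $j\in[k]$, the set $W$ has a *test pair* $y^+,y^-$ of shade $j$. Join $y^+$ to all of $L$, and $y^-$ to all of $R$.
- The set $W^*$ has $64H$ nodes of each shade, so that $s(W^*)=s(W)$.
- For $\sigma\in\{+,-\}$, let $A^\sigma=\{a_t^\sigma,\bar a_t^\sigma:t\in[J]\}$, where nodes of index $t$ have shade $1+(t\bmod k)$. Join $a_t^\sigma$ to $\bar a_{t'}^{\sigma}$ if $t\le t'$, and to $\bar a_{t'}^{-\sigma}$ if $t>t'$.
- Join all of $A^+$ to all of $W$, and all of $A^-$ to all of $W^*$.

The *profile* $\pi(x)$ of $x\in V_0$ is the shade of its neighborhood in $G_0$. It is an integer vector. We record four facts about $G_0$.

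- **(F1)** The two nodes of a test pair have the same profile and level.
- **(F2)** All nodes of $W^*$ have the same neighbors. All nodes of $A^+\cup A^-$ have the same profile, because $s(W)=s(W^*)$ and each has exactly one neighbor of every index in $A^+\cup A^-$.
- **(F3)** In each cell, the neighbors of $v$ are those of $u$ together with $\lambda$ further nodes of that cell, and $\pi_j(v)=\pi_j(u)+kq$. This holds because $u$ and $v$ lie in one block.
- **(F4)** Every set node has profile $(4H,\dots,4H)$. Indeed, it lies in three equations, from three different layers. So it occurs in all tests of those three lists and of list $0$, and in no others.

Put $d=136H$. By (2), $s_j(V_0)\le7H+128H+H/12\le d$. We now add nodes to adjust the degrees.

**Lemma 7.** *In polynomial time one can extend $G_0$ to a simple graph $G$ with $16kd$ nodes and maximum degree at most $kd+2\lambda$, adding no edge inside $V_0$, such that:*

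1. *Part 1 of Theorem 4 holds.*
2. *There are disjoint, ordered sets $Z_1,\dots,Z_k$ of new nodes such that the new neighbors of each $x\in V_0$ are exactly the first*
$$\rho_j(x)=d+(\ell(x)+j)q-\pi_j(x)$$
*nodes of $Z_j$, for $j\in[k]$.*

The proof is in the Appendix. Levels differ by at most $k$, so part 2 gives a fifth fact.

- **(F5)** If two nodes of $V_0$ have the same profile, then their sets of new neighbors differ in at most $\lambda$ nodes. If they also have the same level, these sets are equal.

### 4.4 Proof of Theorem 4

Only part 2 remains. Assume that there is no exact cover, and that $G$ has a $(\lambda-1)$-stable coloring with $K<J/(4\lambda)$ colors. We derive a contradiction in four steps.

**No color contains a cell.** By (F3), the nodes $u,v$ of a cell satisfy $\rho_j(u)=\rho_j(v)$ for all $j$. So they have the same new neighbors. A color $T$ containing the cell would have $u,v\in T$ and $\deg(v,T)-\deg(u,T)=\lambda$, which violates stability.

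**The colors of $W^*$ miss many nodes of $W$.** Let $U$ be the union of the colors that meet $W^*$. By (2), $K\le|X|/(6\lambda)$, so Lemma 6 applies to the restriction of the coloring to $X$.

Take a failing test, a color $T$ that makes it fail, and one of its $k$ test pairs. By (F1) and (F5), $y^+$ and $y^-$ have the same neighbors outside $X$. Hence
$$|\deg(y^+,T)-\deg(y^-,T)|\ge3\lambda .$$
By (F2) and (F5), $\deg(\cdot,T)$ varies by at most $\lambda$ on $W^*$. If both $y^+$ and $y^-$ were in $U$, the difference above would be at most $2(\lambda-1)+\lambda<3\lambda$. So one of them lies outside $U$. There are at least $kH/12=4J$ such pairs, and therefore
$$|U\cap W|\le|W|-4J=|U\cap W^*|-4J. \tag{3}$$

**No color meets both $A^+$ and $A^-$.** Let $x\in A^+$ and $x'\in A^-$. The node $x$ has $J$ neighbors in $A^+\cup A^-$. By (3), (F2) and (F5),
$$\deg(x',U)-\deg(x,U)\ge4J-J-\lambda\ge2J .$$
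The set $U$ is a union of at most $K$ colors. For nodes of the same color, this difference would thus be at most $K\lambda<J/4$.

**The half graph on $A^+$ needs many colors.** Let $T$ be a color that meets $A^+$, and hence avoids $A^-$. Let $t<t'$. Comparing degrees into $T$, and allowing $\lambda$ for the new neighbors, gives two bounds:

- If $a_t^+,a_{t'}^+$ have the same color, then fewer than $2\lambda$ indices $j\in[t,t')$ have $\bar a_j^+\in T$.
- If $\bar a_t^+,\bar a_{t'}^+$ have the same color, then fewer than $2\lambda$ indices $j\in(t,t']$ have $a_j^+\in T$.

The colors of the nodes $a_t^+$ partition $[J]$ into at most $K$ sets, and so do the colors of the nodes $\bar a_t^+$. Fix $t$, and let $I$ and $\bar I$ be the sets that contain it in these two partitions.

Suppose that both have at least $2\lambda$ elements larger than $t$. If $\max I\le\max\bar I$, then the second bound fails for $t'=\max\bar I$ and $T$ the color of $a_t^+$. Otherwise the first bound fails for $t'=\max I$ and $T$ the color of $\bar a_t^+$.

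So every $t\in[J]$ is among the $2\lambda$ largest elements of one of at most $2K$ sets. This gives $J\le4\lambda K$, a contradiction.

Since $n=16kd=104448\,J$, we conclude that $\kappa_{\lambda-1}(G)\ge J/(4\lambda)\ge2^{-19}n/\lambda$. ∎

## 5 Algorithm

We now let $k$ and $q$ be part of the input.

**Theorem 8.** *Let $0\le\delta\le1$ be rational. Given a weighted, directed graph, an integer $k\le n$ and a rational $q\ge0$ with $\kappa_q(G)\le k$, one can compute a $(1+\delta)k^2q$-stable coloring with at most $k$ colors. The running time is $k^{O(\log\min(k,\,2/\delta))}$ times a polynomial in the input size, where $2/0=\infty$.*

With $\delta=0$ this proves part 1 of Theorem 2. For each fixed $\delta>0$, the time is polynomial even when $k$ is unbounded.

A *gap* of a degree function $f$ on a color $C$ is an open interval between two consecutive values of $f$. To *cut* at the gap is to replace $C$ by two colors, consisting of the nodes with values below and above it.

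**Algorithm 1.** Call $\mathrm{Search}(\{V\},0)$, where $\mathrm{Search}(\mathbf R,p)$ is:

1. If $p\ge k$, return. Otherwise set $h=k-p$.
2. While some degree function of $\mathbf R$ has a gap longer than $hq$, cut there.
3. If $\mathbf R$ has more than $k$ colors, or some spread exceeds $2k^2q$, return.
4. If $\mathbf R$ is $(1+\delta)k^2q$-stable, output it and halt. Otherwise choose a degree function $f$ whose spread exceeds this bound.
5. If $p=0$, then for each gap of $f$, call Search on the coloring obtained by cutting there, with parameter $p_1=\lfloor\delta k/2\rfloor+1$.
6. If $p>0$, do the same for each gap of $f$ longer than $q$, with parameter $2p$.

Line 2 keeps together the nodes linked by a chain of close values. Refinement of this kind has been used for model reduction [5]. What we add is the comparison with an optimal coloring, and the branching.

*Proof.* Fix a $q$-stable coloring $\mathbf P$ with at most $k$ colors. A call is *good* if every color of $\mathbf R$ is a union of at most $k-p$ colors of $\mathbf P$. The first call is good, and no good call returns in line 1. Every output is valid, so it suffices to show that a good call outputs a coloring or has a good child.

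In a good call, let $f$ be a degree function on a color $C$. For each $\mathbf P$-color $P\subseteq C$, the interval $[\min_Pf,\max_Pf]$ has length at most $hq$. Call a gap *clean* if it lies in none of these intervals. Then:

- Cutting at a clean gap splits no $\mathbf P$-color, and every gap longer than $hq$ is clean.
- The gaps that are not clean have total length at most $h^2q$.
- Any $g$ clean gaps divide the $\mathbf P$-colors in $C$ into $g+1$ nonempty groups. In particular $g\le h-1$.

Hence line 2 keeps the call good. Afterwards, every gap has length at most $hq$, and every spread is at most $h^2q+(h-1)hq$. So the call passes line 3. If $q=0$, it outputs in line 4. Suppose now that $q>0$ and that line 4 chooses a function $f$.

If $p=0$, the clean gaps of $f$ have total length more than $\delta k^2q$. So there are more than $\delta k$ of them, hence at least $2p_1-1$. Cutting at the $p_1$-th leaves at least $p_1$ colors of $\mathbf P$ on each side. Every color of the new coloring avoids one of these two sides, so this child is good.

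If $p>0$, the clean gaps have total length more than $(k^2-h^2)q>2phq$. Those of length at most $q$ contribute less than $hq$. Thus at least $2p$ clean gaps are longer than $q$. Cut at the $p$-th of these. Each side contains at least $p$ colors of $\mathbf P$, hence at most $h-p=k-2p$. Every other color of $\mathbf R$ avoids both sides, so it also contains at most $k-2p$. This child is good.

For the running time, the root has fewer than $n$ children. By line 3, every other call has at most $2k^2$ children. The parameter doubles from $p_1$ until it reaches $k$, and $k/p_1\le\min(k,2/\delta)$. Each call takes polynomial time. ∎

The proof also shows that line 2 alone, without any branching, yields a $(2k-1)kq$-stable coloring with at most $k$ colors.

## 6 Variants

### 6.1 Relative Colorings

The hardness theorem of [12] also covers $\varepsilon$-relative colorings. Relative errors do not add up over a union of colors, so one factor $k$ disappears from the threshold.

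**Theorem 9.** *Fix $k\ge2$, and let the rational number $e^\varepsilon$ be part of the input.*

1. *If a graph with non-negative weights has an $\varepsilon$-relative coloring with at most $k$ colors, then a $k\varepsilon$-relative coloring with at most $k$ colors can be found in polynomial time.*
2. *For each fixed $\gamma$ with $1\le\gamma<k$, it is NP-hard to distinguish simple graphs that have an $\varepsilon$-relative coloring with $k$ colors from those in which every $\gamma\varepsilon$-relative coloring has at least $cn/k^2$ colors.*

*Proof.* (1) Let $\mathbf P$ be the promised coloring, and let $f$ be a degree function of a coarsening of $\mathbf P$. Summing the defining inequalities gives $\max_Pf\le e^\varepsilon\min_Pf$ for each $\mathbf P$-color $P$ in the domain of $f$. If $f$ has no clean gap, then these at most $k$ intervals have a connected union, so $\max f\le e^{k\varepsilon}\min f$. Thus a coarsening that is not $k\varepsilon$-relative has a clean gap. It suffices to try all sequences of at most $k-1$ cuts, starting from $\{V\}$.

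(2) Apply Theorem 4 with $q=1$, and set $e^\varepsilon=1+1/d$. For a yes-instance, the coloring given there is $\varepsilon$-relative. In any $\gamma\varepsilon$-relative coloring, every spread is at most
$$\big((1+1/d)^\gamma-1\big)(kd+2k^2).$$
This tends to $\gamma k<k^2$ as $d\to\infty$. Spreads are integers and $d\ge m$, so for large $m$ the coloring is $(k^2-1)$-stable. For a no-instance, part 2 of Theorem 4 then applies. ∎

### 6.2 Maximal Colorings

A $q$-stable coloring is *maximal* if no proper coarsening is $q$-stable. The theorem in [12] is worded for maximal colorings, while its reduction concerns the minimum number of colors. A maximal coloring need not be minimum, so we give a separate argument for this version. As in [13], we use Subset Sum.

**Theorem 10.** *For each fixed integer $q\ge1$, it is NP-hard to compute a maximal $q$-stable coloring of a directed graph with integer weights.*

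*Proof.* Take a Subset Sum instance with distinct positive integers $b_3,\dots,b_m$ and a target $0<\tau<\sum_{i\ge3}b_i$. Put $b_1=-\tau$ and $b_2=\tau-\sum_{i\ge3}b_i$. The nodes are $x_1,\dots,x_m,y,y',o$, with weights
$$w(y,x_i)=2qb_i,\qquad w(y',x_i)=-2qb_i,$$
$$w(o,x_1)=q,\qquad w(o,x_2)=-q,\qquad w(o,y)=w(o,y')=3q .$$
Add a loop at $o$ whose weight exceeds $q$ plus the sum of the absolute values of all other weights.

In a $q$-stable coloring, the loop forces $\{o\}$ to be a color. The weights from $o$ then separate $x_1$ from $x_2$, and $y,y'$ from all $x_i$. If $y$ and $y'$ have different colors, the weights from $y$ force all colors to be singletons. If they have the same color, then the numbers $b_i$ sum to zero on each color, and the color of $x_1$ gives a solution.

Conversely, a solution splits the $x_i$ into two zero-sum sets that separate $x_1$ from $x_2$. Together with $\{o\}$ and $\{y,y'\}$, they form a $q$-stable coloring. So a maximal coloring consists of singletons exactly when there is no solution. ∎

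## 7 Conclusion

For all fixed $k\ge2$ and $q\ge1$, error $k^2q$ is achievable with no extra colors, while any smaller error makes it hard to improve on the trivial coloring by more than a constant factor. The lower bound applies, in the worst case, to every polynomial-time heuristic.

Three narrower questions remain. When $k$ is unbounded, we reach the exact factor $k^2$ only in quasi-polynomial time. Our lower bound for relative colorings lets $\varepsilon$ depend on the instance. Our result on maximal colorings uses weights.

## A Appendix

**Proof of Lemma 6.** We distinguish two cases.

*Case 1: some part $T$ meets at least $r_0$ cells.* By Lemma 5, $T$ violates an equation in each of them. So in some layer $\alpha$, taken over all cells, it violates at least $r_0/31=18\lambda^2$ equations.

Let $\xi_g\in\mathbb Z$ be the value at $T$ of the equation $g$ of this layer. A random test from list $\alpha$ has value $\xi=\sum_g\sigma_g\xi_g$. By 4-wise independence,
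$$\mathbb E\xi^2=\sum_g\xi_g^2\ge18\lambda^2,\qquad\mathbb E\xi^4\le3(\mathbb E\xi^2)^2 .$$
The Paley–Zygmund inequality gives
$$\Pr\big[\xi^2\ge\tfrac12\mathbb E\xi^2\big]\ge\frac{(\mathbb E\xi^2)^2}{4\,\mathbb E\xi^4}\ge\frac1{12}.$$
Hence at least $H/12$ tests have $|\xi|\ge3\lambda$.

*Case 2: every part meets fewer than $r_0$ cells.* Put $b=4^{r_0}$, so that $r=4r_0b$. We choose parts $T_1,\dots,T_b$ and disjoint sets $I_1,\dots,I_b$ of cell indices.

At step $t$, the earlier sets use fewer than $r_0b=r/4$ cells. The unused cells therefore contain at least $|X|/2$ nodes, and some part $T_t$ contains at least $3\lambda$ of these. Let $I_t$ index the unused cells that meet $T_t$. Then $|I_t|<r_0$, and $T_t$ lies within the cells indexed by $I_1\cup\dots\cup I_t$.

Take a random test $\sigma$ from list $0$. Its value at $T_t$ is $\sum_a\sigma_a|T_t\cap Y_a|$. Reveal the signs on $I_1,I_2,\dots$ in order. Let $\eta_t$ be the sign of the portion of this sum revealed before step $t$, with $\eta_t=1$ if that portion is zero. If all signs on $I_t$ equal $\eta_t$, then the test fails.

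At most $r/4$ signs are ever revealed. So, given the earlier signs, each new one takes a prescribed value with probability at least $(r/2-r/4)/r=1/4$. Thus step $t$ makes the test fail with conditional probability at least $4^{-r_0}=1/b$. Overall, the test fails with probability at least $1-(1-1/b)^b>1/2$. ∎

**Proof of Lemma 7.** We extend shades and levels to the new nodes, and arrange that every node $x$ of $G$ satisfies
$$s_j(N(x))=d+(\ell(x)+j)q\qquad\text{for all } j\in[k]. \tag{4}$$
Summing over $j$ then bounds the degrees by $kd+2\lambda$.

*New nodes.* A node with $s_i(x)>0$ has level $i-1$ or $i$. On each of these two levels, the total of $s_i$ over $V_0$ is an integer, because $3\mid m$. Add nodes of shade $i$ on both levels until each total is $4d$, and let $Z_i$ be the set of added nodes. Since $s_i(V_0)\le d$, we have $|Z_i|\ge7d$. There are now $8kd$ nodes.

For $x\in V_0$ we have $0\le\rho_j(x)\le2d$, because $\pi_j(x)\le d$ and $2kq\le d$. Join $x$ to the first $\rho_j(x)$ nodes of $Z_j$, for each $j$. Call the resulting graph $G_1$, with neighborhoods $N_1(\cdot)$. All nodes of $V_0$ now satisfy (4).

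*Remaining demands.* For a new node $y$, put
$$\rho_j(y)=d+(\ell(y)+j)q-s_j(N_1(y)).$$
By (F4), $N_1(y)$ contains all or none of each family $\{z_{i,S}:S\in\mathcal S\}$. Also $N_1(y)\subseteq V_0$. Hence $\rho_j(y)$ is an integer in $[0,2d]$.

Let $E_{ij}=\sum_{y\in Z_i}\rho_j(y)$. At least $5d$ nodes of $Z_i$ are isolated in $G_1$, so $E_{ij}\ge5d^2$. Since the nodes of $V_0$ satisfy (4), we may sum over all nodes of $G_1$:
$$
\begin{aligned}
E_{ij}&=\sum_x s_i(x)\big[d+(\ell(x)+j)q-s_j(N_1(x))\big]\\
&=4d\big(2d+(2i+2j-1)q\big)-\sum_x\sum_{x'\in N_1(x)}s_i(x)\,s_j(x').
\end{aligned}
$$
This is symmetric in $i$ and $j$, so $E_{ij}=E_{ji}$.

*Completing the graph.* Take a second, disjoint copy of $G_1$, with sets $Z'_j$. For each ordered pair $(i,j)$, consider the matrix with entries
$$\rho_j(y)\,\rho_i(y')/E_{ij},\qquad y\in Z_i,\ y'\in Z'_j .$$
Its entries lie in $[0,1]$, its row sums are the integers $\rho_j(y)$, and its column sums are the integers $\rho_i(y')$. By integrality of maximum flows, a 0/1 matrix with the same sums exists and can be found in polynomial time. Add the corresponding edges between $Z_i$ and $Z'_j$. The result is a simple graph $G$ with $16kd$ nodes, which satisfies (4) and part 2 of the lemma.

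*The coloring.* Given an exact cover, put every node of shade $i$ in $P_i$. Put every copy of $z_{i,S}$ in $P_i$ if $S$ is in the cover, and in $P_{i+1}$ otherwise.

The set nodes in any neighborhood form a disjoint union of triples from (E3) and of whole families $\{z_{i,S}:S\in\mathcal S\}$. In each such triple or family, exactly one third of the nodes lie in $P_i$ and the rest in $P_{i+1}$. Therefore $\deg(x,P_j)=s_j(N(x))$ for all $x$ and $j$. Every node of $P_i$ has level $i-1$ or $i$, so (4) gives part 1. ∎

## References

[1] N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7, 1986.

[2] N. Alon, V. H. Vũ. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. *J. Combin. Theory Ser. A* 79, 1997.

[3] B. Berger. The fourth moment method. *SIAM J. Comput.* 26, 1997.

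[4] P. Boldi, O. M. Velarde, H. A. Makse. M-fibration theory with applications to weighted graphs. arXiv:2608.25598, 2026.

[5] L. Cardelli, M. Tribastone, M. Tschaikowski, A. Vandin. Guaranteed error bounds on approximate model abstractions through reachability analysis. *QEST*, 2018.

[6] M. Charikar, A. Newman, A. Nikolov. Tight hardness results for minimizing discrepancy. *SODA*, 2011.

[7] F. Garbe, J. Hladký. A tower lower bound for the degree relaxation of the Regularity Lemma. arXiv:2410.05023, 2024.

[8] T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38, 1985.

[9] M. Grohe, K. Kersting, M. Mladenov, E. Selman. Dimension reduction via colour refinement. *ESA*, 2014.

[10] D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32, 1985.

[11] K. Kate, B. Ravindran. Epsilon equitable partition: a positional analysis method for large social networks. *COMAD*, 2009.

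[12] M. Kayali, D. Suciu. Quasi-stable coloring for graph compression: approximating max-flow, linear programs, and centrality. *PVLDB* 16(4), 803–815. arXiv:2211.11912, 2022.

[13] S. Kiefer, Q. Tang. Approximate bisimulation minimisation. *FSTTCS*, 2021. arXiv:2110.00326.

[14] M. Malliaris, S. Shelah. Regularity lemmas for stable graphs. *Trans. Amer. Math. Soc.* 366, 2014.

[15] R. Paige, R. E. Tarjan. Three partition refinement algorithms. *SIAM J. Comput.* 16, 1987.

[16] M. Scholkemper, M. T. Schaub. An optimization-based approach to node role discovery in networks: approximating equitable partitions. arXiv:2305.19087, 2023.

[17] G. Squillace, M. Tribastone, M. Tschaikowski, A. Vandin. Efficient network embedding by approximate equitable partitions. *ICDM*, 2024. arXiv:2409.10160.
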